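\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorems}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
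\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Autoequivalence groups of Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sC$ be a connected smooth and proper dg category over an algebraically closed field of characteristic $0$. If $\sC$ is Calabi--Yau, or fractional Calabi--Yau, we prove that the identity component of its group of autoequivalences is a semiabelian variety. No geometric origin is assumed. In the Calabi--Yau case the toric part is bounded by $K_{-1}(\sC^{op}\otimes\sC)$. The main step is to show that the Abel--Jacobi form of a one-parameter family of objects in any smooth and proper category has at most simple poles. As an application, every nilpotent derivation of a fractional Calabi--Yau algebra of finite global dimension is inner.
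\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety with trivial canonical bundle, over an algebraically closed field $k$ of characteristic $0$. By a theorem of Matsumura \cite{Matsumura}, $\Aut^0(X)$ is an abelian variety. Rouquier \cite{Rouquier} identified the identity component of the group of autoequivalences of the derived category of $X$ with $\Aut^0(X)\times\Pic^0(X)$, so this is an abelian variety as well.

The question makes sense for any connected smooth and proper Calabi--Yau dg category $\sC$. Brav, Gao and Wang \cite{BGW} have recently proved that $\sC$ has no Hochschild cohomology in negative degrees. By the work of To\"en and Vaqui\'e \cite{TV}, the autoequivalences of $\sC$ then form a group scheme, whose identity component $\Aut^0(\sC)$ is an algebraic group with Lie algebra $\HH^1(\sC)$. Which algebraic groups can occur?

The noncommutative Bogomolov--Tian--Todorov theorem \cite{KKP,Iwanari}, which rests on Kaledin's degeneration theorem \cite{Kaledin}, implies that $\Aut^0(\sC)$ is commutative. Formal deformation theory cannot go further, since a vector group and an abelian variety of the same dimension have isomorphic formal completions. If $\sC$ embeds in the derived category of a smooth projective variety, one can tell them apart by classical Hodge theory, but this tool is not available for an abstract category. As far as we know, even the occurrence of the additive group $\Ga$ had not been excluded. We exclude it here (Theorems \ref{thm.CY} and \ref{thm.fractional}).

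\begin{theorems}
Let $\sC$ be a connected smooth and proper fractional Calabi--Yau category over $k$. Then $\Aut^0(\sC)$ is a semiabelian variety, i.e., an extension of an abelian variety by a torus $T$. If $\sC$ is Calabi--Yau, then
\[
\dim T\le \dim_{\Q}K_{-1}(\sC^{op}\otimes\sC)\otimes\Q .
\]
\end{theorems}

Thus, in the Calabi--Yau case, $\Aut^0(\sC)$ is an abelian variety whenever this $K$-group is torsion. We do not decide whether a nonzero torus can occur otherwise. To this extent the theorem is weaker than its commutative model.

The proof goes through a statement on arbitrary smooth and proper categories $\sD$. The Chern character of a family $\sE$ of objects of $\sD$ over a curve has a component $\theta_\sE$ which is a $1$-form with values in $\HH_{-1}(\sD)$. When $\sD$ is the derived category of a variety, it is the differential of the Abel--Jacobi map and is of the first kind. In general it is of the third kind (Theorem \ref{thm.poles}).

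\begin{theorems}
Let $\sD$ be a smooth and proper category over $k$, and let $\sE$ be a family of objects of $\sD$ over a smooth affine curve $B$. Then $\theta_\sE$ has at most simple poles on the smooth completion of $B$. Its residues lie in the image of $K_{-1}(\sD)\to\HH_{-1}(\sD)$.
\end{theorems}

The idea is that, after reduction modulo $p$, the Chern character is fixed by the cyclotomic Frobenius. A term $t^{w}\,dt/t$ therefore forces a term of weight $pw$ in negative cyclic homology, and the degeneration of the Hodge-to-de Rham spectral sequence guarantees that this term is nonzero. Only finitely many weights occur in an integral model, so $w=0$.

The comparison of weights under Frobenius is taken from \cite{BGW}, which builds on Mathew's proof \cite{Mathew} of Kaledin's theorem. There it is combined with a connectivity estimate to kill the traces of endomorphisms of negative degree and of nilpotent endomorphisms of degree $0$. We deal with Kodaira--Spencer classes. These have degree $1$ and their traces are usually nonzero, so the vanishing has to come from the algebraicity of the family. We also borrow from \cite{BGW} the use of the diagonal bimodule and of cyclic covers.

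The fractional case has a consequence which involves no dg categories in its conclusion (Corollary \ref{cor.algebras}).

\begin{theorems}
Let $A$ be a finite dimensional $k$-algebra of finite global dimension which is fractional Calabi--Yau. Then every nilpotent derivation of $A$ is inner, $\Out^0(A)$ is a torus, and $\HH^1(A)$ is spanned by the Euler derivations of $\Z$-gradings of $A$.
\end{theorems}

Sections \ref{sec.review} and \ref{sec.cyclotomic} collect what we need on Hochschild homology and on the cyclotomic trace. The theorem on poles is proved in Section \ref{sec.families}. Section \ref{sec.CY} treats Calabi--Yau categories, Section \ref{sec.fractional} the fractional ones, and Section \ref{sec.algebras} finite dimensional algebras.

\medskip

\noindent\textbf{Notation.}
The field $k$ is algebraically closed of characteristic $0$. A \emph{category} is a small idempotent complete pretriangulated dg category, and all functors and tensor products are derived. For a scheme $B$ we put $\sD_B=\sD\otimes\Perf(B)$, and we call its objects \emph{families} over $B$. Hochschild homology is graded homologically, and $K$ denotes nonconnective $K$-theory.

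\section{Review of Hochschild homology and Calabi--Yau categories}\label{sec.review}

Let $\sC$ be a smooth and proper category over $k$. It has a Serre functor $S$, whose kernel is the linear dual of the diagonal bimodule $\Delta$. The category $\sC^e=\sC^{op}\otimes\sC$ is smooth and proper, and it is the category of endofunctors of $\sC$. Under this identification $\Delta$ is the identity functor, and $\Ext^*(\Delta,\Delta)=\HH^*(\sC)$; see \cite{Toen,TV}.

\begin{definition}
The category $\sC$ is \emph{fractional Calabi--Yau} if there is an isomorphism of bimodules $S^q\simeq\Delta[m]$ for some integers $q>0$ and $m$. It is \emph{Calabi--Yau} if one can take $q=1$. It is \emph{connected} if $\HH^0(\sC)=k$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{BGW}}]\label{thm.BGW}
If $\sC$ is smooth, proper and fractional Calabi--Yau, then $\HH^j(\sC)=0$ for $j<0$, and $\HH^0(\sC)$ is a finite product of copies of $k$.
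\end{theorem}

In particular such a category is a finite product of connected ones.

\begin{theorem}[{\cite[Section 3]{TV}}]\label{thm.TV}
Let $\sC$ be smooth, proper and connected, with $\HH^{j}(\sC)=0$ for $j<0$. Then the stack of invertible objects of $\sC^e$ is a $\Gm$-gerbe over a group scheme $\Aut(\sC)$, locally of finite type over $k$.
\end{theorem}

The Lie algebra of $\Aut(\sC)$ is the space $\HH^1(\sC)$ of first order deformations of $\Delta$. By Tsen's theorem, every morphism from a smooth curve $B$ to $\Aut(\sC)$ is induced by an invertible object of $(\sC^e)_B$.

\subsection{Traces}
Let $F$ be an endofunctor of a category $\sD$. We write $\HH(\sD,F)$ for the Hochschild complex of the bimodule $(X,Y)\mapsto\Hom(X,FY)$. The chains of length zero define the \emph{trace}
\[
\tr\colon\Ext^j(X,FX)\to\HH_{-j}(\sD,F),
\]
which is compatible with morphisms of bimodules. For $F=\id$, the class $\ch(X)=\tr(\id_X)$ is the Chern character of $X$.

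The following lemma is a twisted version of \cite[Lemma 2.6]{BGW}.

\begin{lemma}\label{lem.injective}
Let $\sC$ be smooth and proper, let $g$ be a shift of $S$, and let $c$ be the autoequivalence $F\mapsto gFg^{-1}$ of $\sC^e$. For every isomorphism $\lambda\colon\Delta\to c(\Delta)$, the map
\[
\HH^j(\sC)\to\HH_{-j}(\sC^e,c),\qquad v\mapsto\tr(\lambda\circ v),
\]
is injective. In particular, if $\sC$ is Calabi--Yau, then $\tr\colon\HH^j(\sC)\to\HH_{-j}(\sC^e)$ is injective.
\end{lemma}

\begin{proof}
The evaluation functor $\sC^e\otimes\sC\to\sC$ intertwines $c\otimes g$ with $g$. Together with the K\"unneth map, it gives a pairing
\[
\HH_*(\sC^e,c)\otimes\HH_*(\sC,g)\to\HH_*(\sC,g).
\]
The length zero chain $\lambda\circ v$ acts through the morphism of bimodules
\[
g=\Delta\, g\xrightarrow{\ (\lambda\circ v)g\ }c(\Delta)\,g[j]=g[j].
\]
This morphism is nonzero if $v\neq0$, because $g$ and $\lambda$ are invertible. So it is enough to show that a nonzero morphism $S\to S[j]$ acts nontrivially on $\HH_*(\sC,S)$.

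Since $\sC$ is proper, such a morphism is the linear dual of a nonzero morphism $\beta\colon\Delta\to\Delta[j]$. The dual of $\HH_*(\sC,S)$ is $\HH^*(\sC)$, and the transpose of the action is composition with $\beta$. This sends $1$ to $\beta\ne0$.

If $\sC$ is Calabi--Yau we can take $g\simeq\id$, and then $c\simeq\id$.
\end{proof}

\subsection{The Abel--Jacobi form}
Let $B$ be a smooth affine curve and let $\sE\in\sD_B$. By the K\"unneth formula,
\[
\ch(\sE)\in\HH_0(\sD_B)=\big(\HH_0(\sD)\otimes\Oh(B)\big)\oplus\big(\HH_{-1}(\sD)\otimes\Omega^1(B)\big).
\]

\begin{definition}
The \emph{Abel--Jacobi form} $\theta_\sE\in\HH_{-1}(\sD)\otimes\Omega^1(B)$ is the second component of $\ch(\sE)$.
\end{definition}

It depends additively on the class of $\sE$ in $K_0(\sD_B)$, and it commutes with pullback. For $b\in B$ and $\xi\in T_bB$, let $\ks_\sE(\xi)\in\Ext^1(\sE_b,\sE_b)$ be the Kodaira--Spencer class. The next formula is standard.

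\begin{lemma}\label{lem.KS}
Up to a universal sign, $\theta_\sE(\xi)=\tr(\ks_\sE(\xi))$.
\end{lemma}

\begin{proof}
Let $k_b$ be the residue field at $b$. The derivation $\xi\colon\Oh(B)\to k_b$ is a Hochschild cocycle, that is, a morphism of $\Oh(B)$-bimodules $\Oh(B)\to k_b[1]$. It is the class of the extension of first order jets, pushed out along $\xi$. Tensoring with the diagonal of $\sD$, we get a morphism of $\sD_B$-bimodules
\[
\partial\colon\Hom_{\sD_B}(Y,Z)\to N(Y,Z)[1],\qquad N(Y,Z)=\Hom_\sD(Y_b,Z_b).
\]
The class $\partial(\id_\sE)$ is the Atiyah class of $\sE$ along $B$ evaluated on $\xi$, which is $\pm\ks_\sE(\xi)$. Consider the composition
\[
\HH_0(\sD_B)\xrightarrow{\ \partial\ }\HH_{-1}(\sD_B,N)\to\HH_{-1}(\sD),
\]
where the second map is induced by restriction to $b$. By naturality of the trace it sends $\ch(\sE)$ to $\tr(\partial(\id_\sE))$. In the K\"unneth decomposition it kills the first summand, and on the second it is $\pm$ the contraction with $\xi$.
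\end{proof}

\section{Background on the cyclotomic trace}\label{sec.cyclotomic}

Our references are \cite{NS,BGT}. Let $\sD$ be a category over a commutative ring $R$. Its topological Hochschild homology $\THH(\sD)$ is a spectrum with an action of the circle $S^1$. It comes with an equivariant map $\THH(\sD)\to\HH(\sD/R)$ and, for every prime $p$, with a Frobenius map
\[
\varphi\colon\THH(\sD)\to\THH(\sD)^{tC_p}
\]
to the Tate construction of $C_p\subset S^1$.

An object $X\in\sD$ has a class $x\in\pi_0\THH(\sD)$ lifting $\ch(X)$. The cyclotomic trace provides a further lift $\tilde x\in\pi_0\THH(\sD)^{hS^1}$, natural for exact functors, such that for every $p$
\begin{equation}\label{eq.fixed}
\varphi(x)=\operatorname{can}(\tilde x)\quad\text{in }\pi_0\THH(\sD)^{tC_p}.
\end{equation}
Here $\operatorname{can}$ is the composition $(-)^{hS^1}\to(-)^{hC_p}\to(-)^{tC_p}$. We denote by $\ch^-(X)$ the image of $\tilde x$ in $\pi_0\HH(\sD/R)^{hS^1}$.

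\begin{theorem}\label{thm.frobenius}
Let $\sD$ be smooth and proper over a finite field $\kappa$ of characteristic $p$, and assume that its Hodge-to-de Rham spectral sequence degenerates. Then the composition
\[
\psi\colon\THH(\sD)\xrightarrow{\ \varphi\ }\THH(\sD)^{tC_p}\to\HH(\sD/\kappa)^{tC_p}
\]
is injective on homotopy groups.
\end{theorem}

\begin{proof}
The kernel of $\varphi$ on homotopy groups is the torsion for the B\"okstedt element \cite[Theorem 2.9 and Proposition 2.15]{Mathew}. Degeneration implies that there is no such torsion \cite[Proposition 3.4]{Mathew}. The second map is injective on homotopy groups by \cite[Lemma 5.4]{BGW}.
\end{proof}

\subsection{Weights}
Let $M=\Z^r$ and write $\sD[M]=\sD\otimes_R R[M]$. We have
\[
\THH(\sD[M])\simeq\THH(\sD)\otimes\THH(\mathbb S[M]),
\]
compatibly with Frobenius. The second factor is the suspension spectrum of the free loop space of the torus $(S^1)^r$. Its Frobenius is induced by the map which runs through a loop $p$ times \cite[Sections IV.2 and IV.3]{NS}.

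The component of the loop space indexed by $w\in M$ is equivalent to the space $L_w$ of loops $z\mapsto a z^w$, with $a\in(S^1)^r$. Put $P_w=\Sigma^\infty_+L_w$. We get equivariant decompositions
\begin{equation}\label{eq.weights}
\begin{split}
\THH(\sD[M])&=\bigoplus_{w\in M}\THH(\sD)\otimes P_w,\\
\HH(\sD[M]/R)&=\bigoplus_{w\in M}\HH(\sD/R)\otimes P_w .
\end{split}
\end{equation}
In terms of differential forms on $\Gm^r$, the summand $P_w$ corresponds to the products of $t^w$ with the translation invariant forms.

The group $C_p$ acts trivially on the finite complex $L_{pw}$, and the iteration map $L_w\to L_{pw}$ is a homeomorphism. Hence $\varphi$ sends the summand of weight $w$ to the Tate construction of the summand of weight $pw$, through the map
\begin{equation}\label{eq.phi}
\THH(\sD)\otimes P_w\xrightarrow{\ \varphi\otimes\id\ }\THH(\sD)^{tC_p}\otimes P_{w}\simeq\big(\THH(\sD)\otimes P_{pw}\big)^{tC_p}.
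\end{equation}

\subsection{Integral models}
The following reduction is well known; compare \cite[Section 6]{BGW}.

\begin{lemma}\label{lem.model}
Let $\sD$ be smooth and proper over $k$, and let $\sE\in\sD[M]$. There are a finitely generated subring $R\subset k$, a smooth and proper category $\sD_R$ over $R$, and an object $\sE_R\in\sD_R[M]$, which induce $\sD$ and $\sE$ and have the following properties.
\begin{enumerate}
\item $\HH_*(\sD_R/R)$ is a free $R$-module of finite rank.
\item For every residue field $\kappa$ of $R$, the Hodge-to-de Rham spectral sequence of $\sD_\kappa=\sD_R\otimes_R\kappa$ degenerates.
\end{enumerate}
\end{lemma}

\begin{proof}
The category descends by \cite{ToenDef}. The compact object $\sE$ descends after enlarging $R$. The complex $\HH(\sD_R/R)$ is perfect, so (1) holds after inverting an element of $R$. Hochschild homology then commutes with every base change.

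The spectral sequence degenerates over $k$ by \cite[Theorem 5.4]{Kaledin}. Its first page over $R$ embeds in the first page over $k$, so by induction all the differentials vanish over $R$. Thus $\pi_*\HH(\sD_R/R)^{hS^1}\to\HH_*(\sD_R/R)$ is surjective. The target generates $\HH_*(\sD_\kappa/\kappa)$ over $\kappa$, so the same map is surjective for $\sD_\kappa$. This is equivalent to (2).
\end{proof}

\section{Families of objects}\label{sec.families}

In this section $\sD$ is any smooth and proper category over $k$. We begin with families over a torus.

\begin{theorem}\label{thm.torus}
The Chern character of every family $\sE$ of objects of $\sD$ over $\Gm^r$ has weight $0$. In other words,
\[
\ch(\sE)\in\bigoplus_i\HH_{-i}(\sD)\otimes\Omega^i(\Gm^r)
\]
involves only translation invariant forms.
\end{theorem}

\begin{proof}
Suppose that $\ch(\sE)$ has a nonzero component of weight $w\neq0$. Choose $R$, $\sD_R$ and $\sE_R$ as in Lemma \ref{lem.model}, and put $H=\HH(\sD_R/R)$. The component $\ch(\sE_R)_w$ is a nonzero element of the free $R$-module $\pi_0(H\otimes P_w)$. We invert one of its nonzero coordinates. Then, for every residue field $\kappa$ of $R$,
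\begin{equation}\label{eq.nonzero}
\ch(\sE_\kappa)_w\neq0 .
\end{equation}

We claim that $\ch^-(\sE_R)$ has only finitely many nonzero components. If $H$ has no homotopy above degree $n$, then none of the spectra $H\otimes P_u$, $u\in M$, has homotopy above degree $n+r$. For such spectra, $\pi_0$ of the homotopy fixed points is computed on a fixed finite skeleton of $BS^1$, so it commutes with direct sums. Therefore
\[
\pi_0\Big(\bigoplus_{u\in M}H\otimes P_u\Big)^{hS^1}=\bigoplus_{u\in M}\pi_0(H\otimes P_u)^{hS^1},
\]
which proves the claim. Let $W\subset M$ be the finite set of weights occurring in $\ch^-(\sE_R)$. By naturality, $\ch^-(\sE_\kappa)_u=0$ for every $\kappa$ and every $u\notin W$.

The ring $R$ has finite residue fields of arbitrarily large characteristic. Since $w\ne0$, we can choose one, say $\kappa$, whose characteristic $p$ satisfies $pw\notin W$. Let
\[
x=\sum_u x_u\in\pi_0\THH(\sD_\kappa[M])
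\]
be the class of $\sE_\kappa$, written as a finite sum according to \eqref{eq.weights}. We apply to both sides of \eqref{eq.fixed} the projection
\[
\THH(\sD_\kappa[M])^{tC_p}\to\big(\HH(\sD_\kappa/\kappa)\otimes P_{pw}\big)^{tC_p}\simeq\HH(\sD_\kappa/\kappa)^{tC_p}\otimes P_w .
\]
The right hand side becomes $\operatorname{can}(\ch^-(\sE_\kappa)_{pw})$, which is zero by the choice of $p$. On the left hand side only $x_w$ contributes, and by \eqref{eq.phi} it gives $(\psi\otimes\id)(x_w)$.

The spectrum $P_w$ is a finite sum of spheres, so $\psi\otimes\id$ is injective on homotopy groups by Theorem \ref{thm.frobenius}. It follows that $x_w=0$. Since $x_w$ lifts $\ch(\sE_\kappa)_w$, this contradicts \eqref{eq.nonzero}.
\end{proof}

\begin{corollary}\label{cor.line}
For every family $\sE$ over $\A^1$ we have $\theta_\sE=0$. Hence all the Kodaira--Spencer classes of $\sE$ have trace zero.
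\end{corollary}

\begin{proof}
By Theorem \ref{thm.torus}, the restriction of $\theta_\sE$ to $\Gm$ is $b\otimes dt/t$ for some $b\in\HH_{-1}(\sD)$. It is regular at $0$, so $b=0$. Now apply Lemma \ref{lem.KS}.
\end{proof}

The Chern character extends to a multiplicative natural transformation $\ch\colon K_*\to\HH_*$, the Dennis trace \cite{BGT,BGT2}. We put
\[
\Lambda(\sD)=\ch\big(K_{-1}(\sD)\big)\subset\HH_{-1}(\sD).
\]

\begin{theorem}\label{thm.poles}
Let $B$ be a smooth affine curve with smooth completion $\overline B$, and let $\sE\in\sD_B$. At every point $x\in\overline B\setminus B$ the form $\theta_\sE$ has at most a simple pole, and its residue belongs to $\Lambda(\sD)$.
\end{theorem}

\begin{proof}
We use the fundamental theorem of Bass. For every $n$ there is an exact sequence
\[
0\to K_n(\sD)\to K_n(\sD[t])\oplus K_n(\sD[t^{-1}])\to K_n(\sD_{\Gm})\to K_{n-1}(\sD)\to0,
\]
whose last map is split, up to sign, by multiplication with $[t]\in K_1(k[t^{\pm1}])$. The proof in \cite[Section 6]{TT} uses only localization and the projective bundle formula for $\mathbb P^1$, so it applies with coefficients in $\sD$.

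Take first a class $y\in K_0(\sD_{\Gm})$, and write $y=y_++y_-+z\cdot[t]$, where $y_\pm$ extend to the two affine lines and $z\in K_{-1}(\sD)$. By Corollary \ref{cor.line} we have $\theta_{y_\pm}=0$. The Dennis trace of $[t]$ is $dt/t$, so
\begin{equation}\label{eq.residue}
\theta_y=\pm\ch(z)\otimes\frac{dt}{t}.
\end{equation}

For the general case, shrink $B$ so that $B'=B\cup\{x\}$ is affine and has an \'etale map $t\colon B'\to\A^1$ with $t^{-1}(0)=\{x\}$. By excision \cite[Theorem 2.6.3]{TT}, pullback identifies the perfect complexes on $\A^1$ supported at $0$ with the perfect complexes on $B'$ supported at $x$. Call this category $\sT$. Pullback then maps the first of the localization sequences
\begin{gather*}
K_0(\sD_{\A^1})\to K_0(\sD_{\Gm})\xrightarrow{\ \delta\ }K_{-1}(\sD\otimes\sT)\to K_{-1}(\sD_{\A^1})\to K_{-1}(\sD_{\Gm}),\\
K_0(\sD_{B'})\to K_0(\sD_{B})\xrightarrow{\ \delta'\ }K_{-1}(\sD\otimes\sT)
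\end{gather*}
to the second. The last map of the first sequence is injective by the theorem of Bass, so $\delta$ is surjective. Choose $y$ with $\delta(y)=\delta'[\sE]$. The class $[\sE]-t^*y$ comes from $K_0(\sD_{B'})$, and so $\theta_\sE-t^*\theta_y$ is regular at $x$. We conclude by \eqref{eq.residue}.
\end{proof}

\begin{example}
Both hypotheses on $\sD$ are needed. The perfect complexes on a cuspidal plane cubic form a proper Calabi--Yau category. The line bundles of degree $0$ are a family over $\A^1$, and its Abel--Jacobi form is a nonzero multiple of $dt$. In the smooth category $\Perf(k[x])$, with $x$ of cohomological degree $1$, the cones of $(1+t)\id$ give nothing, as $\HH_{-1}$ plays no role there; but the smooth category $\Perf(Y)$, with $Y=\A^2\setminus\{0\}$, already has infinite dimensional $\HH_{-1}$, and Theorem \ref{thm.frobenius} is not available for it. For the application below, the failure without properness is shown by the translations of $\Perf(\A^1)$.
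\end{example}

\section{Autoequivalences of Calabi--Yau categories}\label{sec.CY}

We shall use the following standard fact. \emph{A connected algebraic group over $k$ with no subgroup isomorphic to $\Ga$ is a semiabelian variety.} Indeed, by Chevalley's theorem it is an extension of an abelian variety by a connected affine group. The latter has no nontrivial unipotent elements, so it is a torus.

\begin{theorem}\label{thm.CY}
Let $\sC$ be a connected smooth and proper Calabi--Yau category over $k$. Then $\Aut^0(\sC)$ is a semiabelian variety. If $T$ is its maximal torus, the map $\rho\mapsto\tr(d\rho(t\partial_t))$ is an injective homomorphism
\[
\Hom(\Gm,T)\to\Lambda(\sC^e).
\]
In particular, $\dim T\le\dim_\Q K_{-1}(\sC^e)\otimes\Q$.
\end{theorem}

\begin{proof}
The group $\Aut^0(\sC)$ exists by Theorems \ref{thm.BGW} and \ref{thm.TV}. Let $B$ be $\Ga$ or $\Gm$, and let $\rho\colon B\to\Aut^0(\sC)$ be a nontrivial homomorphism. It is induced by a family $\sE\in(\sC^e)_B$ whose fibre at the unit is $\Delta$. Let $\xi$ be a nonzero tangent vector at the unit. As the characteristic is $0$, we have $\ks_\sE(\xi)=d\rho(\xi)\ne0$ in $\HH^1(\sC)$. By Lemmas \ref{lem.KS} and \ref{lem.injective},
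\[
\theta_\sE(\xi)=\pm\tr(d\rho(\xi))\neq0 .
\]

For $B=\Ga$ this contradicts Corollary \ref{cor.line}, applied to $\sD=\sC^e$. So $\Aut^0(\sC)$ is semiabelian.

For $B=\Gm$, Theorems \ref{thm.torus} and \ref{thm.poles} give $\theta_\sE=b\otimes dt/t$ with $b\in\Lambda(\sC^e)$. Hence $\tr(d\rho(t\partial_t))=\pm b$ is a nonzero element of $\Lambda(\sC^e)$. It depends additively on $\rho$.
\end{proof}

\begin{corollary}
If moreover $K_{-1}(\sC^e)$ is a torsion group, then $\Aut^0(\sC)$ is an abelian variety.
\end{corollary}

\begin{remark}
The hypothesis holds when $\sC$ is an admissible subcategory of $\Perf(X)$, with $X$ smooth and proper. Then $K_{-1}(\sC^e)$ is a direct summand of $K_{-1}(X\times X)=0$. This is the case which is also accessible by classical Hodge theory.
\end{remark}

\section{Application to fractional Calabi--Yau categories}\label{sec.fractional}

If $\sC$ is only fractional Calabi--Yau, the ordinary trace need not detect Hochschild cohomology. We pass to a cyclic cover of $\sC^e$, whose Hochschild homology sees the twisted trace of Lemma \ref{lem.injective}. The first two steps below follow \cite[Section 3]{BGW}.

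\begin{theorem}\label{thm.fractional}
Let $\sC$ be a connected smooth and proper fractional Calabi--Yau category over $k$. Then $\Aut^0(\sC)$ is a semiabelian variety.
\end{theorem}

\begin{proof}
Otherwise $\Aut^0(\sC)$ contains $\Ga$. Then there is an invertible object $\sE\in(\sC^e)_{\A^1}$ with $\sE_0\simeq\Delta$, whose Kodaira--Spencer class $v\in\HH^1(\sC)$ at $0$ is nonzero.

\smallskip
\emph{Step 1.} Suppose that $S^q\simeq\Delta[m]$. Replace $\sC$ by $\sC^{\otimes q}$ and $\sE$ by $\sE\boxtimes\Delta\boxtimes\dots\boxtimes\Delta$. By the K\"unneth formula the new category is connected and has no negative Hochschild cohomology, and the new class $v\otimes1\otimes\dots\otimes1$ is nonzero. Now $g=S[-m]$ satisfies $g^q\simeq\id$.

\smallskip
\emph{Step 2.} The space of autoequivalences of $\sC$ has fundamental group $\HH^0(\sC)^\times=k^\times$. Its higher homotopy groups are the negative Hochschild cohomology groups \cite{Toen}, so they vanish. Hence the only obstruction to a coherent action of $\Z/q$ with generator $g$ lies in
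\[
H^3(\Z/q,k^\times)\simeq H^4(\Z/q,\Z).
\]
This group is generated by the square of a class of degree $2$. The inflation of that class to $\Gamma=\Z/q^2$ is divisible by $q$, so the inflation of its square is zero. Thus $\Gamma$ acts coherently on $\sC$, with generator acting by $g$.

\smallskip
\emph{Step 3.} The group $\Gamma$ acts on $\sA=\sC^e$ by conjugation, and its generator acts by the functor $c$ of Lemma \ref{lem.injective}. Let $\sD=\sA^{h\Gamma}$ be the category of equivariant objects. Since $|\Gamma|$ is invertible in $k$, the category $\sD$ is smooth and proper. It also agrees with the category of coinvariants, so $\sD_{\A^1}\simeq(\sA_{\A^1})^{h\Gamma}$; see \cite{Perry}.

We claim that $\sE$ lifts to an object $\widetilde\sE\in\sD_{\A^1}$. A $k[t]$-linear autoequivalence of $\sC_{\A^1}$ commutes with the relative Serre functor, which is the base change of $S$. So $c(\sE)\simeq\sE$. Since $\sE$ is invertible,
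\[
\Ext^*(\sE,\sE)\simeq\HH^*(\sC)\otimes k[t].
\]
The space of automorphisms of $\sE$ is therefore the discrete group $k[t]^\times=k^\times$. The only obstruction to an equivariant structure lies in $H^2(\Gamma,k^\times)$, which vanishes because $\Gamma$ is cyclic and $k$ is algebraically closed. This proves the claim.

\smallskip
\emph{Step 4.} The forgetful functor $U\colon\sD\to\sA$ comes with an isomorphism $\lambda\colon U\to cU$. The pair $(U,\lambda)$ induces a map
\[
\HH_*(\sD)\to\HH_*(\sA,c),
\]
which sends $\tr(a)$ to $\tr(\lambda_Y\circ Ua)$ for $a\in\Ext^*(Y,Y)$. Let $\tilde v$ be the Kodaira--Spencer class of $\widetilde\sE$ at $0$. Then $U\tilde v=v$, so $\tr(\tilde v)\neq0$ by Lemma \ref{lem.injective}. This contradicts Corollary \ref{cor.line}.
\end{proof}

\section{Application to finite dimensional algebras}\label{sec.algebras}

Let $A$ be a finite dimensional $k$-algebra of finite global dimension. Then $\Perf(A)$ is smooth and proper, and we call $A$ fractional Calabi--Yau if $\Perf(A)$ is so. The group $\Out(A)=\Aut(A)/\operatorname{Inn}(A)$ is an affine algebraic group. Its Lie algebra is $\HH^1(A)$, the space of derivations modulo inner derivations. The \emph{Euler derivation} of a grading $A=\bigoplus_{i\in\Z} A_i$ acts on $A_i$ as multiplication by $i$.

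\begin{corollary}\label{cor.algebras}
Let $A$ be a fractional Calabi--Yau algebra of finite global dimension. Then every nilpotent derivation of $A$ is inner. The group $\Out^0(A)$ is a torus, and $\HH^1(A)$ is spanned by the classes of Euler derivations.
\end{corollary}

\begin{proof}
Derivations preserve the blocks of $A$, so we may assume that $A$ is indecomposable. By Theorem \ref{thm.BGW} its centre is $k$, so $\Perf(A)$ is connected.

Let $D$ be a nilpotent derivation. Twisting the diagonal bimodule by $\exp(tD)$ gives a homomorphism $\Ga\to\Aut^0(\Perf(A))$, whose differential is, up to sign, the class of $D$ in $\HH^1(A)$. By Theorem \ref{thm.fractional} this homomorphism is trivial. So $D$ is inner.

By the Jordan decomposition, every unipotent element of $\Out^0(A)$ lifts to a unipotent automorphism $\exp(D)$ of $A$, with $D$ a nilpotent derivation. As $D$ lies in the Lie algebra of $\operatorname{Inn}(A)$, this automorphism is inner. Hence $\Out^0(A)$ is a torus. It is then the image of a maximal torus of $\Aut^0(A)$. The cocharacters of the latter are $\Z$-gradings of $A$, and their Euler derivations span its Lie algebra.
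\end{proof}

\begin{example}
The algebra $k[x]/(x^3)$ is symmetric, so its Serre bimodule is trivial, but its global dimension is infinite. It has the nilpotent outer derivation $x^2\partial_x$. The Kronecker algebra has finite global dimension and is not fractional Calabi--Yau; its group of outer automorphisms is $\mathrm{PGL}_2$. So neither hypothesis of Corollary \ref{cor.algebras} can be dropped.
\end{example}

\begin{thebibliography}{99}

\bibitem{BGT} A. J. Blumberg, D. Gepner, G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013).

\bibitem{BGT2} A. J. Blumberg, D. Gepner, G. Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. \textbf{260} (2014).

\bibitem{BGW} C. Brav, Y. Gao, Z. Wang, \emph{Calabi--Yau dimension and Hochschild traces}, arXiv:2612.28036.

\bibitem{Iwanari} I. Iwanari, \emph{Period mappings for noncommutative algebras}, preprint (2016).

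\bibitem{Kaledin} D. Kaledin, \emph{Spectral sequences for cyclic homology}, in: Algebra, Geometry, and Physics in the 21st Century, Progr. Math. \textbf{324}, Birkh\"auser (2017).

\bibitem{KKP} L. Katzarkov, M. Kontsevich, T. Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. \textbf{78}, Amer. Math. Soc. (2008).

\bibitem{Mathew} A. Mathew, \emph{Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. \textbf{24} (2020).

\bibitem{Matsumura} H. Matsumura, \emph{On algebraic groups of birational transformations}, Atti Accad. Naz. Lincei Rend. \textbf{34} (1963).

\bibitem{NS} T. Nikolaus, P. Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem{Perry} A. Perry, \emph{Hochschild cohomology and group actions}, Math. Z. \textbf{297} (2021).

\bibitem{Rouquier} R. Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu \textbf{10} (2011).

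\bibitem{TT} R. W. Thomason, T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, Progr. Math. \textbf{88}, Birkh\"auser (1990).

\bibitem{Toen} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007).

\bibitem{ToenDef} B. To\"en, \emph{Anneaux de d\'efinition des dg-alg\`ebres propres et lisses}, Bull. Lond. Math. Soc. \textbf{40} (2008).

\bibitem{TV} B. To\"en, M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007).

\end{thebibliography}

\end{document}
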